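\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Trimming surface systems]{Trimming surface systems:\\
A short proof of the theorem on moves relating C-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Correcting a lemma of Cimasoni, Davis, Martin and Otto proved that any two
C-complexes for a colored link are related by five kinds of moves. We give a
simpler proof of their theorem. We show that every generic union of Seifert
surfaces determines a C-complex up to these moves, and that this C-complex is
unaffected when a half-disk is trimmed from one of the surfaces. The critical
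points of an isotopy can then be trimmed away without being examined. The
argument needs no wandering arcs, and no classification or pairing of critical
points.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A \emph{C-complex} does for a colored link what a Seifert surface does for a
knot. It has one Seifert surface for each color, and these surfaces meet only in
pairs and only in clasps. Cooper \cite{Cooper} introduced C-complexes for
two-component links, and Cimasoni \cite{Cim} extended them to all colored links
in order to construct the Conway potential function. They have since been applied
to signatures \cite{CF}, Blanchfield pairings \cite{CFT}, Arf invariants
\cite{CS} and algebraic concordance \cite{Sim}. To show directly that something
computed from a C-complex is a link invariant, one needs a list of moves
connecting all C-complexes of the link.

Throughout, an \emph{$n$-colored link} is an oriented link in $S^3$ divided into
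sublinks, $L=L_1\cup\dots\cup L_n$. Isotopies respect both the orientation and
the division, and everything is smooth. The first list of moves appears in
Cooper's isotopy lemma \cite{Cooper}, which was generalized by Kadokami \cite{Kad}
and by Cimasoni \cite{Cim}. Davis, Martin and Otto found that Cimasoni's list is
incomplete, and repaired it by adding the move (T4) below.

\begin{theorem}[{\cite[Theorem 1.3]{DMO}}]\label{thm:main}
If two C-complexes $F$ and $F'$ bound isotopic colored links, then finitely many
of the following moves and their inverses lead from $F$ to $F'$:
\begin{enumerate}[label=\textup{(T\arabic*)},start=0]
\item an ambient isotopy;
\item attaching a handle to one surface;
\item creating a ribbon and splitting it into two clasps by a push along an arc;
\item passing through a clasp;
\item undoing a push that splits a ribbon, and splitting it along another arc.
\end{enumerate}
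\end{theorem}

Call C-complexes \emph{equivalent} if they are related by these moves. The proof
in \cite{DMO} is the only complete one we know of, and it is the one that
\cite{CS,Sim} rely on. Following Cooper and Cimasoni, it takes a generic isotopy
of the surfaces and sorts its critical points into five types. It then modifies
the isotopy by pushes along arcs, which must keep up with the moving
intersections, until the critical times come in pairs. Finally each kind of pair
is recognized as a sequence of moves.

Our purpose is to give a simpler proof, in which the real work is done on surfaces
that stay still. A \emph{surface system} is a union of Seifert surfaces in general
position, one for each color. To \emph{trim} it is to cut a half-disk off one
surface, avoiding the boundaries of the others.

\begin{theorem}\label{thm:class}
One can assign to each surface system $F$ an equivalence class $[F]$ of
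C-complexes in such a way that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $F$ is a C-complex, then $[F]$ is the class of $F$;
\item $[F]$ is unchanged by ambient isotopy, by trimming, and by attaching a
handle to one surface in the complement of the others.
\end{enumerate}
\end{theorem}

Two observations drive the argument. First, a circle of intersection or a triple
point lies on more than one surface. So two pushes that interfere with each other
can usually be compared with a third push that is disjoint from both, and this
leads to Theorem~\ref{thm:class}. Second, when only one surface moves, every
critical point can be trimmed off the other surfaces, even if it lies on their
boundary. This gives Theorem~\ref{thm:main}.

Several ingredients are borrowed. The push along an arc, and its use to turn a
surface system into a C-complex, come from \cite{Cooper} and \cite[Lemma 1]{Cim}.
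Surface systems are taken from \cite{DMO}, where the cutting of a clasp in
Lemma~\ref{lem:trim} is also reduced to other moves, by a sequence of pictures.
The rerouting in Lemma~\ref{lem:ribbons} is the usual surgery argument for arcs,
as in \cite{Hatcher}, and the induction in Section~\ref{sec:induction} follows
the pattern of Newman's diamond lemma \cite{Newman}. The only results we quote are
Thom's transversality theorem and the classical one-color case,
Theorem~\ref{thm:tubes}.

\subsection{Outline of paper}
Section~\ref{sec:defs} defines trimming and describes the moves.
Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from
Theorem~\ref{thm:class}, and Section~\ref{sec:class} proves
Theorem~\ref{thm:class}.

\section{C-complexes, surface systems and the moves}\label{sec:defs}

Seifert surfaces are compact and oriented. They may be disconnected, but they have
no closed components.

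\begin{definition}\label{def:system}
A \emph{surface system} for $L$ is a union $F=F_1\cup\dots\cup F_n$, where the
\emph{sheet} $F_i$ is a Seifert surface for $L_i$, with the following property.
Near each point of $S^3$ there are coordinates in which the sheets present are
either distinct coordinate planes, or the half-plane $\{z=0,\ y\ge 0\}$ with or
without the plane $\{x=0\}$.
\end{definition}

A point on three sheets is a \emph{triple point}, and a component of
$F_i\cap F_j$, $i\ne j$, is a \emph{double curve}. A double curve is a
\emph{circle}, a \emph{clasp} (an arc from $L_i$ to $L_j$), or a \emph{ribbon} (an
arc with both ends on the same sublink). A ribbon with its ends on $L_j$ lies in
the interior of $F_i$, and we call $F_i$ its \emph{host}. An \emph{RC-complex} is
a surface system with no circles and no triple points. A \emph{C-complex} is an
RC-complex with no ribbons.

\begin{definition}
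A \emph{half-disk} in $F_i$ is a disk $E\subset F_i$ that meets $L_i$ in a single
arc and is disjoint from every other $L_j$. The rest of $\partial E$ is its
\emph{frontier}. We require the frontier to cross the double curves transversely,
away from their endpoints and from the triple points. \emph{Trimming} $F$ by $E$
means removing $E$ from $F_i$ and rounding the corners.
\end{definition}

The result is a surface system for an isotopic link. Trimming only removes points
of intersection, so it creates no circles and no triple points. Trimmings by
disjoint half-disks commute.

An embedded arc $\alpha\subset F_i$ is \emph{admissible} if
\begin{itemize}
\item it starts at a point of $L_i$ lying on no other sheet, and otherwise misses
$L$;
\item it is transverse to the double curves, and contains no triple point except
possibly its terminal point.
\end{itemize}
The \emph{push along $\alpha$} is the trimming by a thin neighborhood of $\alpha$.
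We denote the result by $F^\alpha$. If a half-disk $E$ contains that neighborhood,
then trimming $F$ by $E$ amounts to pushing along $\alpha$ and trimming
$F^\alpha$. All our arcs come from the next lemma, followed by a small
perturbation to make them admissible.

\begin{lemma}\label{lem:access}
Let $Y\subset F_i$ be a union of finitely many disjoint points, trees and disks,
containing no component of $L_i$. Then each point of $F_i\setminus Y$ can be
joined to $L_i$ by an arc in $F_i\setminus Y$.
\end{lemma}

\begin{proof}
Since $F_i$ has no closed components, some path joins the point to $L_i$. When it
reaches a thin neighborhood of a piece of $Y$, follow the edge of that
neighborhood instead. If the piece meets $L_i$, this leads to $L_i$. Otherwise the
edge is a single circle, and we rejoin the path where it last leaves the
neighborhood.
\end{proof}

We also use the following standard fact, which shows for instance that $F^\alpha$
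is well defined up to ambient isotopy. Its short proof is in
Section~\ref{sec:stability}.

\begin{lemma}\label{lem:stable}
Suppose the sheets of a surface system move by isotopies, and form a surface
system $F(t)$ at every time $t\in[0,1]$. Then an ambient isotopy carries $F(0)$ to
$F(1)$.
\end{lemma}

\subsection{The moves}\label{sec:moves}
The moves are usually given by pictures, and we now put them into words. An
admissible arc \emph{splits} a ribbon if it lies in the host, ends on the ribbon,
and otherwise misses the double curves. Pushing along it turns the ribbon into two
clasps. A ribbon with its ends on $L_j$ is \emph{trivial} if it cuts off from
$F_j$ a disk that meets the other sheets only in the ribbon. Trimming a slightly
larger disk \emph{deletes} the ribbon. The reverse operation pokes a finger of
$F_j$ through the host.

For (T3), fix a small $\varepsilon>0$ and consider the two fingers
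\[
P_a=\{z=0,\ |y|\le\varepsilon,\ x\le a\},\qquad
Q_b=\{y=0,\ |z|\le\varepsilon,\ x\ge b\},
\]
with their corners rounded. For $b<a$ they meet in a clasp, the segment $[b,a]$ of
the $x$-axis. Let $M(a,b)$ be the configuration formed in the ball of radius $3$
by $P_a$, $Q_b$ and the plane $\{x=0\}$, regarded as parts of three different
sheets. In $M(2,1)$ the plane meets the first finger in a ribbon and misses the
second. In $M(-1,-2)$ the plane has passed through the clasp, so it meets the
second finger in a ribbon and misses the first.

Now let $R$ and $R'$ be RC-complexes with exactly one ribbon each. Let $\alpha$
and $\beta$ split the ribbon of $R$, and let $\alpha'$ split that of $R'$.
\begin{enumerate}[label=(T\arabic*)]
\item A \emph{handle} is an embedded $D^2\times[0,1]$ that meets the complex only
in $D^2\times\{0,1\}$. These two disks lie in the interior of one sheet and miss
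the others. The move replaces them by $\partial D^2\times[0,1]$, provided that the
orientation extends.
\item If the ribbon of $R$ is trivial, the move replaces the C-complex obtained by
deleting it with $R^\alpha$.
\item If $R$ and $R'$ agree outside a ball, and are $M(2,1)$ and $M(-1,-2)$ inside
it, the move replaces $R^\alpha$ with $(R')^{\alpha'}$.
\item The move replaces $R^\alpha$ with $R^\beta$.
\end{enumerate}
Thus (T3) undoes a push, passes through the clasp, and pushes again, as at the end
of the proof of \cite[Lemma 3]{Cim}. A picture of (T2) or (T3) must show
particular splitting arcs. Since (T4) exchanges any two, the choice does not
affect the equivalence relation.

\section{Cutting away critical points: the proof of Theorem~\ref{thm:main}}
\label{sec:main}

In this section we assume Theorem~\ref{thm:class}. We need the classical theorem
on a single Seifert surface.

\begin{theorem}[{\cite[Theorem 8.2]{Lick}, in the form stated in
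\cite[Lemma 2]{Cim}}]\label{thm:tubes}
Any two Seifert surfaces for an oriented link $K\subset S^3$ are connected,
through Seifert surfaces for $K$, by a finite sequence of isotopies keeping $K$
fixed, handle attachments, and inverses of handle attachments.
\end{theorem}

It does not matter whether the surfaces here are assumed connected. The complement
of a Seifert surface is connected, by Alexander duality, so handles can always be
used to join its components.

Let $F$ be a surface system for $L$, fix a color $i$, and let $G$ be the union of
the other sheets. The \emph{strata} of $G$ are the compact manifolds
\[
F_j,\qquad L_j,\qquad F_j\cap F_k,\qquad L_j\cap F_k,\qquad F_j\cap F_k\cap F_l,
\]
where $j,k,l$ are distinct colors other than $i$. The link $L_i$ is transverse to
each $F_j$ and misses the other strata. Hence a Seifert surface $S$ for $L_i$
forms a surface system with $G$ exactly when it is transverse to all the strata.
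This is automatic near $L_i$, and it can be arranged elsewhere by a small isotopy
fixing $L_i$.

\begin{proposition}\label{prop:one}
If two surface systems for $L$ differ in only one sheet, then they have the same
class.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After an ambient isotopy, $F$ and $F'$ bound the same link $L$. Put
\[
H(k)=F'_1\cup\dots\cup F'_k\cup F_{k+1}\cup\dots\cup F_n .
\]
For $k=1,\dots,n$ in turn, a small isotopy of $F'_k$ fixing $L_k$ makes $H(k)$ a
surface system. If these isotopies are small enough, then $F'$ changes only by an
ambient isotopy, by Lemma~\ref{lem:stable}. Proposition~\ref{prop:one} now gives
\[
[F]=[H(0)]=[H(1)]=\dots=[H(n)]=[F'] .
\]
By Theorem~\ref{thm:class}(a), $F$ and $F'$ are equivalent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Let $i$ be the color in which the systems differ, and let $G$ be as above.

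\emph{Isotopies.} Let $S_t$, $t\in[0,1]$, be an isotopy of Seifert surfaces for
$L_i$, with $S_0$ and $S_1$ transverse to the strata. We claim that
$[S_0\cup G]=[S_1\cup G]$.

Thom's theorem \cite[Chapter II, \S4]{GG} says that a map can be perturbed to make
its $1$-jet transverse to given submanifolds of the jet space, without changing it
on a closed set near which this already holds. Failure of transversality to a
stratum of dimension $2$, $1$ or $0$ is a condition on the $1$-jet of a surface of
codimension $1+2$, $2+1$ or $3$, respectively. The domain $S_0\times[0,1]$ of the
isotopy has dimension $3$. So, keeping $S_0$, $S_1$ and $L_i$ fixed, we may assume
that transversality fails at only finitely many points and times. Between these
times the class is constant, by Lemma~\ref{lem:stable}.

Let $s$ be one of these times, and let $Z\subset S_s$ be the finite set of bad
points. It is disjoint from $L_i$. We trim the sheets of $G$ until they miss $Z$.
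If a point $w\in Z$ lies on the boundary of a sheet, first remove a small
half-disk around $w$ from that sheet. Now $w$ lies on no boundary, and we push
each sheet that still contains $w$ along an arc ending at $w$. All these
half-disks can be chosen to miss the finite set $L_i\cap G$. Choose their
frontiers to miss $Z$, to be transverse to $S_s$, and to cross the double curves
of $G$ at points outside $S_s$. Call the result $G^*$.

Then $S_s\cup G^*$ is a surface system. Transversality is an open condition, so
for small $\delta>0$ the union $S_t\cup G^*$ is a surface system whenever
$|t-s|\le\delta$. For $t=s\pm\delta$ it is obtained from the surface system
$S_t\cup G$ by trimmings. Theorem~\ref{thm:class}(b) and Lemma~\ref{lem:stable}
give
\[
[S_{s-\delta}\cup G]=[S_{s-\delta}\cup G^*]=[S_{s+\delta}\cup G^*]
=[S_{s+\delta}\cup G],
\]
which proves the claim.

\emph{Handles.} For any Seifert surface $S$ for $L_i$, move $S$ into general
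position with $G$ by an isotopy fixing $L_i$, and let $\langle S\rangle$ be the
class of the resulting system. By the claim, this does not depend on the isotopy.
Suppose $S'$ is obtained from $S$ by attaching a handle. The handle is a ball in
$S^3\setminus L_i$, so an ambient isotopy fixing $L_i$ shrinks it and carries it
off $G$. Apply this isotopy to $S$ and $S'$, and then perturb them away from the
handle to reach general position. Theorem~\ref{thm:class}(b) gives
$\langle S\rangle=\langle S'\rangle$. By Theorem~\ref{thm:tubes},
$\langle S\rangle$ is therefore independent of $S$.
\end{proof}

\section{The class of a surface system: the proof of Theorem~\ref{thm:class}}
\label{sec:class}

We first define the class of an RC-complex, using (T4), and show that it is
invariant under trimming, using (T2). Then (T3) deals with a single triple point,
and an induction does the rest. At each stage, invariance under ambient isotopy
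will be clear from the definition.

\subsection{Ribbons}
A \emph{splitting family} for an RC-complex is a set of disjoint arcs, one
splitting each ribbon. Pushing along all of them gives a C-complex. The arcs can
be chosen one at a time by Lemma~\ref{lem:access}, because in each sheet the
double curves and the arcs already chosen form a forest. In particular, the first
arc may be prescribed.

\begin{lemma}\label{lem:ribbons}
All splitting families for an RC-complex $F$ give equivalent C-complexes.
\end{lemma}

\begin{proof}
Passing between two splitting families that differ in one arc is a move (T4). Let
$\{\alpha_r\}$ and $\{\beta_r\}$ be any two families, perturbed to be transverse
and to have no common endpoints. If they are disjoint, exchange the arcs one at a
time. Otherwise some $\beta_r$ meets the first family. Follow $\beta_r$ from the
boundary to the first such point $w$, and say that $w\in\alpha_s$. Replace the
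part of $\alpha_s$ before $w$ by a parallel copy of the part of $\beta_r$ before
$w$, drawn on the side toward which $\alpha_s$ continues. This changes one arc of
the first family and lowers the number of intersections with the second. The lemma
follows by induction on that number.
\end{proof}

Define $[F]$ to be the class of these C-complexes. Then
Theorem~\ref{thm:class}(a) holds, and
\begin{equation}\label{eq:split}
[F^\alpha]=[F]\qquad\text{whenever $\alpha$ splits a ribbon of $F$.}
\end{equation}

\begin{lemma}\label{lem:trim}
Trimming an RC-complex $F$ does not change its class.
\end{lemma}

\begin{proof}
Slide the boundary of the sheet $F_i$ across the half-disk. In general position it
is tangent to the double curves at finitely many moments, each time at one
nondegenerate point. Between these moments Lemma~\ref{lem:stable} applies. At a
tangency, either a trivial ribbon is deleted or a double curve is cut in two.

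For a deletion, split all the other ribbons along arcs that avoid the half-disk
being removed. The two C-complexes to be compared then differ by (T2).

A cut is a push along an admissible arc $\alpha\subset F_i$ that meets the double
curves only in its terminal point $u$. Let $d\subset F_i\cap F_j$ be the double
curve through $u$. If both ends of $d$ lie on $L_j$, then \eqref{eq:split}
applies. In the other two cases we find an arc $\beta\subset F_j$, disjoint from
$\alpha$, such that
\begin{equation}\label{eq:square}
[F]=[F^\beta]=[F^{\alpha\beta}]=[F^\alpha].
\end{equation}

Suppose that $d$ is a clasp from $p\in L_j$ to $q\in L_i$. Let $\beta$ start on
$L_j$ next to $p$, run closely alongside $d$, and end on $d$ at a point $v$
between $u$ and $q$. In $F^\beta$ the piece of $d$ from $p$ to $v$ is a trivial
ribbon. Deleting it returns $F$ with the clasp $d$ shortened, which is ambient
isotopic to $F$. This gives the first equality in \eqref{eq:square}. The same
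ribbon has host $F_i$ and is split by $\alpha$, which gives the second. In
$F^\alpha$ the piece of $d$ from $u$ to $q$ is a ribbon with host $F_j$. It is
split by $\beta$, which gives the third.

Suppose finally that both ends of $d$ lie on $L_i$. Let $\beta$ split $d$ at a
point other than $u$. Then $\beta$ splits a ribbon both in $F$ and in $F^\alpha$,
which gives the first and third equalities. In $F^\beta$ the arc $\alpha$ cuts a
clasp, so the previous case gives the second.
\end{proof}

\subsection{A single triple point}

\begin{lemma}\label{lem:triple}
Let $F$ be a surface system with no circles and exactly one triple point $w$. Then
the class of the RC-complex $F^\alpha$ is the same for all admissible arcs
$\alpha$ ending at $w$.
\end{lemma}

\begin{proof}
Given two such arcs, one of the three sheets through $w$ contains neither. It
meets them in a finite set, so it contains a third such arc that meets them only
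at $w$. It therefore suffices to compare arcs $\alpha\subset F_i$ and
$\beta\subset F_j$ with $i\ne j$ and $\alpha\cap\beta=\{w\}$.

Identify a small neighborhood $B$ of $w$ with the ball of radius $4$, so that
$F_i$, $F_j$ and the third sheet are the planes $\{z=0\}$, $\{y=0\}$ and
$\{x=0\}$. We may assume that each of $\alpha$ and $\beta$ meets $B$ in a single
arc, which touches the axes only at the origin. Choose $\varepsilon$ so small that
the finger $P_{-1}$ misses $\alpha$ and the finger $Q_1$ misses $\beta$.

For $a\in\{-1,2\}$, let $E_a\subset F_i$ be the closure of
$(F_i\cap B)\setminus P_a$, together with a thin band along the part of $\alpha$
outside $B$. For $b\in\{-2,1\}$, define $E'_b\subset F_j$ in the same way, using
$Q_b$ and $\beta$. These are half-disks. Inside $B$ they meet the $x$-axis in
$\{x\ge a\}$ and $\{x\le b\}$ respectively, so they are disjoint when $b<a$. In
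that case let $F(a,b)$ be the result of trimming by both.

Since $E_{-1}$ contains a neighborhood of $\alpha$, the system $F(-1,-2)$ is
obtained from $F^\alpha$ by two trimmings. Likewise $E'_1$ contains a neighborhood
of $\beta$, so $F(2,1)$ is obtained from $F^\beta$ by two trimmings. By
Lemma~\ref{lem:trim},
\[
[F^\alpha]=[F(-1,-2)]\qquad\text{and}\qquad [F^\beta]=[F(2,1)].
\]
These two RC-complexes agree outside the ball of radius $3$, and inside it they
are $M(-1,-2)$ and $M(2,1)$. By Lemma~\ref{lem:access}, the ribbons outside this
ball can be split along arcs that avoid it, the same arcs for both complexes.
Splitting the one remaining ribbon of each gives C-complexes that differ by (T3).
\end{proof}

\subsection{Circles and triple points in general}\label{sec:induction}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Call the circles and triple points of a surface system its \emph{defects}. An
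admissible arc is \emph{useful} if it ends at a triple point or on a circle.
Pushing along a useful arc lowers the number of defects. We define the class, and
prove it invariant under trimming, by induction on this number.
Lemmas~\ref{lem:ribbons} and~\ref{lem:trim} settle the case of no defects. So let
$F$ have a defect, and assume that both tasks are done for systems with fewer
defects.

\emph{Definition of the class.} We set $[F]=[F^\alpha]$ for a useful arc $\alpha$,
and must show that the choice does not matter. For useful arcs, write
$\alpha\sim\beta$ if $[F^\alpha]=[F^\beta]$. If $\alpha$ and $\beta$ are disjoint,
then $\alpha\sim\beta$, because $F^{\alpha\beta}$ is a trimming of both $F^\alpha$
and $F^\beta$. For arbitrary useful arcs $\alpha$ and $\beta$ we have the
following.
\begin{itemize}
\item[$(*)$] Let $D$ be either a circle, or a triple point lying on neither arc.
Then some useful arc $\gamma$ ends on $D$ and is disjoint from $\alpha\cup\beta$.
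In particular $\alpha\sim\gamma\sim\beta$.
\end{itemize}
Indeed, $D$ lies in at least two sheets, and one of these does not contain both
$\alpha$ and $\beta$. That sheet meets $\alpha\cup\beta$ in a finite set and at
most one arc, so Lemma~\ref{lem:access} provides $\gamma$.

If $(*)$ does not apply, then $F$ has no circles, and each triple point is the end
of $\alpha$ or of $\beta$. If there is only one triple point, then
$\alpha\sim\beta$ by Lemma~\ref{lem:triple}. Otherwise there are two, the end $v$
of $\alpha$ and the end $w$ of $\beta$. Applying $(*)$ to the pair
$\alpha,\alpha$ gives an arc $\gamma$ that ends at $w$ and is disjoint from
$\alpha$, so $\alpha\sim\gamma$. Neither $\gamma$ nor $\beta$ contains $v$, so
$\gamma\sim\beta$ by $(*)$ again. Thus $[F]$ is well defined.

\emph{Trimming.} Let $F'$ be the result of trimming $F$ by a half-disk $E$. If $E$
meets a defect, then it contains a neighborhood of a useful arc $\alpha$. Then
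$F'$ is a trimming of $F^\alpha$, and $[F']=[F^\alpha]=[F]$. If $E$ meets no
defect, then it meets each other sheet in disjoint arcs. By
Lemma~\ref{lem:access} there is a useful arc $\alpha$ disjoint from $E$. It is
also useful for $F'$, and $(F')^\alpha$ is a trimming of $F^\alpha$. Hence
\[
[F]=[F^\alpha]=[(F')^\alpha]=[F'].
\]
This completes the induction.

\emph{Handles.} A handle meets $F$ in two disks that miss the double curves. By
Lemma~\ref{lem:access}, we can turn $F$ into a C-complex by pushes that avoid
these disks, first removing the defects and then splitting the ribbons. The same
pushes apply after the handle is attached. They preserve classes, and the two
resulting C-complexes differ by (T1).
\end{proof}

\subsection{Why is a family of surface systems ambient isotopic to its start?}
\label{sec:stability}
It remains to prove Lemma~\ref{lem:stable}. The argument is the usual one for
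isotopy extension; compare \cite[Proposition 4.3]{DMO}.

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Near any point of $S^3\times[0,1]$, the traces of the sheets and of their
boundaries are defined by functions whose differentials along $S^3$ are
independent. By the inverse function theorem, there are local coordinates
$(x,y,z,t)$ in which $F(t)$ is one of the models of Definition~\ref{def:system},
independently of $t$. The vector field $\partial/\partial t$ of these coordinates
projects to the unit field on $[0,1]$, and it is tangent to the trace of each
sheet and of its boundary. These conditions are preserved by convex combinations,
so a partition of unity gives a global field satisfying them. Its flow is the
required ambient isotopy.
\end{proof}

\end{document}
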